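\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{problem*}{Problem}

\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\bw}{bw}
\DeclareMathOperator{\off}{off}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hF}{\widehat{F}}

\title{Bisection Width of Hypergraphs in the Optimal Range of Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
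R\"aty and Tomon proved that every $r$-uniform $d$-regular hypergraph on $n$ vertices with $d\ll n^{1/2}$ has a bisection of size at most
$$\frac{dn}{r}\left(1-\frac{1}{2^{r-1}}-\frac{c}{\sqrt d}\right),$$
where $c=c(r)>0$. We find the optimal range of degrees in this theorem for every $r$. If $r\geq 4$, the bound holds for all $d\leq \varepsilon n^2$, and it can fail once $d\geq Cn^2$. If $r=3$, the threshold is $n^{2/3}$, as it is for graphs.

For $r\geq 4$, we also extend the known bounds on the positive discrepancy and the second eigenvalue from $d\leq n^{2/3}$ to $d\leq\varepsilon n^2$. Our main tool is a one-sided lower bound for the maximum of an even polynomial on the cube. It also shows that every $r$-uniform hypergraph with $m$ edges, $r\geq 4$, has a $2$-cut beating the random one by $\Omega_r(m^{2/3})$, which confirms a conjecture of Conlon, Fox, Kwan and Sudakov for cuts into two parts.
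\end{abstract}

\section{Introduction}

\subsection{Bisection width}

A bipartition of the vertex set of a hypergraph $H$ \emph{cuts} an edge if the edge meets both parts. It is a \emph{bisection} if the sizes of the parts differ by at most one. The \emph{bisection width} $\bw(H)$ is the least number of edges cut by a bisection.

Alon \cite{Alon} showed that $d$-regular graphs on $n$ vertices have bisection width at most $dn/4-\Omega(\sqrt d\,n)$ when $d=O(n^{1/9})$. R\"aty, Sudakov and Tomon \cite{RST} proved the same for $d=O(n^{2/3})$, and showed that strongly regular graphs rule out any larger range. For denser graphs, with $d\leq(\frac12-\varepsilon)n$, Janzer, Tomon and Yip \cite{JTY} recently obtained the bound $dn/4-\Omega_\varepsilon(d^{1/3}n)$.

If $H$ is $r$-uniform, a uniformly random bipartition cuts each edge with probability $1-2^{1-r}$. R\"aty and Tomon \cite{RT} proved that if $H$ is also $d$-regular and $d\leq\varepsilon n^{1/2}$, then some bisection cuts $\Omega_r(\sqrt d\,n)$ fewer edges than this. They observed that random hypergraphs violate such a bound for $d\gg n^2$, which leaves open the range between $n^{1/2}$ and $n^2$. Janzer and Portier \cite{JP} have announced an extension of their methods for hypergraph cuts to bisection width and positive discrepancy; we are not aware that it has appeared. Our main result closes the gap for every uniformity.

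\begin{theorem}\label{thm:main}
For every $r\geq 2$ there exist $c,\varepsilon>0$ with the following property. Let $H$ be an $r$-uniform $d$-regular hypergraph on $n$ vertices, where
$$1\leq d\leq\begin{cases}\varepsilon n^{2/3}&\text{if } r\in\{2,3\},\\ \varepsilon n^{2}&\text{if } r\geq 4.\end{cases}$$
Then
$$\bw(H)\leq \left(1-\frac1{2^{r-1}}\right)e(H)-c\sqrt d\,n.$$
\end{theorem}

The case $r=2$ is due to \cite{RST}, and the case $r=3$ is a short adaptation of the arguments of \cite{RST,RT}. The substance of the theorem is the case $r\geq4$. Both the term $\sqrt d\,n$ and the two ranges are best possible up to constant factors.

\begin{proposition}\label{prop:sharp}
\begin{itemize}
\item[(i)] Let $r\geq2$, $1\leq d\leq\binom{n-1}{r-1}$ and $r\mid dn$. Then some $r$-uniform $d$-regular hypergraph $H$ on $n$ vertices satisfies
$$\bw(H)\geq(1-2^{1-r})e(H)+\frac{d}{r2^{r-1}}-2\sqrt d\,n.$$
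\item[(ii)] Let $r\in\{2,3\}$ and $c>0$. There is a constant $C$ such that for infinitely many $n$, some $r$-uniform $d$-regular hypergraph $H$ on $n$ vertices with $d\leq Cn^{2/3}$ satisfies $\bw(H)>(1-2^{1-r})e(H)-c\sqrt d\,n$.
\end{itemize}
\end{proposition}

In particular, the hypergraph in (i) has $\bw(H)\geq(1-2^{1-r})e(H)$ as soon as $d\geq r^24^rn^2$. These examples are regular, respectively $3$-uniform, versions of those in \cite{RT,RST}, and we verify them in the Appendix.

For $r\geq4$, we prove a stronger statement that needs no regularity.

\begin{theorem}\label{thm:maxdeg}
For every $r\geq4$ there exist $c,\varepsilon>0$ with the following property. Let $H$ be an $r$-uniform hypergraph with $n$ vertices, $m$ edges and maximum degree at most $\Delta$, where $1\leq\Delta\leq\varepsilon n^2$. Then
$$\bw(H)\leq\left(1-\frac1{2^{r-1}}\right)m-\frac{cm}{\sqrt\Delta}.$$
\end{theorem}

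Taking $\Delta=d$ gives Theorem \ref{thm:main} for $r\geq4$. The corresponding result of \cite{RT} requires $\Delta^2\leq\varepsilon mn^{1/2}$. It also allows edges of different sizes, which we do not consider.

\subsection{Discrepancy and eigenvalues}

For an $r$-uniform hypergraph $H$ on $n$ vertices and $U\subset V(H)$, let
$$\disc(U)=e(U)-e(H)\binom{|U|}{r}\Big/\binom nr.$$
The \emph{positive discrepancy} of $H$ is $\disc^+(H)=\max_U\disc(U)$. Bollob\'as and Scott \cite{BS} showed that random hypergraphs of average degree $d$ have $\disc^+(H)=O_r(\sqrt d\,n)$. R\"aty and Tomon \cite{RT} proved the matching lower bound for all hypergraphs with $d<n^{2/3}$. For graphs, this range cannot be extended \cite{RST}. For $r\geq4$ it can.

\begin{theorem}\label{thm:disc}
For every $r\geq4$ there is $\varepsilon>0$ such that every $r$-uniform hypergraph $H$ on $n$ vertices with average degree $1\leq d\leq\varepsilon n^2$ satisfies $\disc^+(H)=\Omega_r(\sqrt d\,n)$.
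\end{theorem}

Following \cite{RT}, for $p\geq1$ define the second eigenvalue of $H$ as $\lambda_2^{(p)}(H)=\sup\sigma_H(x)$, where the supremum is over real vectors $x$ with $\sum_v|x(v)|^p=1$, and
$$\sigma_H(x)=r\sum_{e\in E(H)}\prod_{v\in e}x(v)-\frac{r\,e(H)}{n^r}\Big(\sum_vx(v)\Big)^r.$$
The next Alon--Boppana type bound was proved in \cite{RT} for $d\leq n^{2/3}$.

\begin{corollary}\label{cor:eig}
For every $r\geq4$ there exist $c,\varepsilon>0$ such that every $r$-uniform $d$-regular hypergraph $H$ on $n$ vertices with $1\leq d\leq\varepsilon n^2$ satisfies $\lambda_2^{(p)}(H)\geq cn^{1-r/p}\sqrt d$ for all $p\geq1$.
\end{corollary}

We do not know whether these two results hold in the same range for $r=3$.

\subsection{Maximum cut}

Conlon, Fox, Kwan and Sudakov \cite{CFKS} proved that for $r\geq4$, every $r$-uniform hypergraph with $m$ edges has a bipartition cutting $(1-2^{1-r})m+\Omega_r(m^{5/9})$ edges. They conjectured that $5/9$ can be replaced with $2/3$, which random hypergraphs show to be optimal, and they made the same conjecture for cuts into more parts. Janzer and Portier \cite{JP} reached the exponent $2/3-\varepsilon$ when $r$ is large in terms of $\varepsilon$. Our method settles the conjecture for two parts.

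\begin{theorem}\label{thm:maxcut}
Let $r\geq4$. Every $r$-uniform hypergraph with $m$ edges has a bipartition that cuts at least $(1-2^{1-r})m+\Omega_r(m^{2/3})$ edges.
\end{theorem}

\section{Proof overview}

Encode a bipartition as $x\in\{-1,1\}^{V(H)}$ and write $x^S=\prod_{v\in S}x(v)$. The number of uncut edges is $2^{1-r}f(x)$, where
\begin{equation}\label{eq:f}
f(x)=\sum_{e\in E(H)}\ \sum_{S\subset e,\ |S|\text{ even}}x^S.
\end{equation}
The proofs in \cite{RST,RT} draw their gain from the quadratic part of $f$. This cannot work in our range, since in a design the quadratic part is constant on bisections. We use instead the part of top degree $k=2\lfloor r/2\rfloor$. It is easy to make this part large in absolute value. The difficulty is to control its sign, together with the terms of lower degree.

If many disjoint pairs of vertices lie in $\Omega(\sqrt\Delta)$ edges each, we gain enough by keeping each such pair on one side. Otherwise, we match the vertices at random and put matched vertices on opposite sides. This removes the balance constraint, and leaves a polynomial $F$ with signed coefficients and small codegrees.

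To show that $F$ has a large maximum, we substitute random vectors into $k-2$ arguments of its top-degree tensor, and optimize the resulting quadratic form by Gaussian rounding. This two-step scheme has been used for hypergraph cuts in \cite{RTenergy,JP}. On its own, it fails when the quadratic form has low rank. The new step is to decompose the tensor according to the singular values of a flattening. Low rank can only come from large singular values, and the corresponding subspaces are necessarily spread over many coordinates. We may therefore increase the variance along them by a factor $K$ without leaving the cube. The gain then grows faster than all the error terms by a factor $\sqrt K$, so we can sum over all scales $K$ with no logarithmic loss.

\section{The maximum of an even polynomial}

Let $F(x)=\sum_{S\subset[N]}\hF(S)x^S$ be a real multilinear polynomial. Write $\max F$ for its maximum on $[-1,1]^N$, which is attained on $\{-1,1\}^N$, and let $s(F)=\max F-F(0)$. We call $F$ \emph{even} if $\hF(S)=0$ whenever $|S|$ is odd. The \emph{codegree} of $F$ is
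$$\max_{u\neq v}\sum_{S\supset\{u,v\}}|\hF(S)|.$$

\begin{problem*}
How large must $s(F)$ be, in terms of the coefficients of an even polynomial $F$?
\end{problem*}

\begin{theorem}\label{thm:poly}
For every even $k\geq4$ there exist $c,\eta_0\in(0,1)$ with the following property. Let $\Delta>0$, and let $F$ be an even multilinear polynomial of degree at most $k$ and codegree at most $\eta_0\sqrt\Delta$.
\begin{itemize}
\item[(i)] If $\sum_{S\ni v,|S|=k}\hF(S)^2\leq\Delta$ for every $v$, then $s(F)\geq\frac c{\sqrt\Delta}\sum_{|S|=k}\hF(S)^2$.
\item[(ii)] If $F$ has integer coefficients and $\sum_{S\ni v,|S|=k}|\hF(S)|\leq\Delta$ for every $v$, then $s(F)\geq\frac c{\sqrt\Delta}\sum_{|S|=k}|\hF(S)|$.
\end{itemize}
\end{theorem}

Bounds of this shape for $\max|F-F(0)|$ need no assumption on the codegree; see Dinur, Friedgut, Kindler and O'Donnell \cite{DFKO} and Barak et al.\ \cite{Barak}. For a one-sided bound some assumption is necessary, as the multilinear form of $-(x_1x_2+\dots+x_{2t-1}x_{2t})^2$ shows.

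In this section, implied constants depend only on $k$. For a matrix $B$, we write $\|B\|$ for the operator norm, $\|B\|_q$ for the $\ell_q$-norm of the singular values, and $\off(B)=\sum_{u\neq v}B_{uv}^2$. For matrices and tensors, $\langle\cdot,\cdot\rangle$ is the entrywise inner product and $\|\cdot\|_2$ is its norm. The Euclidean length of a vector is $|x|$. Given a tensor $T$ of order $k$ and $I\subset[k]$, the \emph{flattening} $T^I$ is the matrix with the same entries whose rows are indexed by the coordinates in $I$ and whose columns are indexed by the others.

\subsection{Gaussian rounding}

We often use the following observation. Replace each variable of $F$ with an affine form in new variables, using disjoint sets of new variables for different forms. Suppose that in each form the absolute values of the coefficients, including the constant term, add up to at most $1$. Then the new polynomial is multilinear, and its degree, maximum and codegree are at most those of $F$. Indeed, each $x^S$ expands into monomials whose coefficients have total absolute value at most $1$.

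Let $\Sigma$ be positive semidefinite with diagonal entries at most $1$, let $\gamma$ be a standard Gaussian vector, and put $g=\Sigma^{1/2}\gamma$. The \emph{rounding} of $\Sigma$ is the random vector $z\in[-1,1]^N$ given by
$$z(v)=\ee^{(\Sigma_{vv}-1)/2}\sin g(v).$$
Note that $z$ and $-z$ have the same distribution. Part (ii) of the next lemma is a version for signed coefficients of \cite[Theorem 2.1]{JP}, which in turn extends \cite[Lemma 3.1]{RT} and the rounding of Goemans and Williamson \cite{GW}.

\begin{lemma}\label{lem:round}
Let $z$ be the rounding of $\Sigma$.
\begin{itemize}
\item[(i)] We have $\E z\gamma^T=\ee^{-1/2}\Sigma^{1/2}$, $\|\E zz^T\|\leq\|\Sigma\|$ and $\off(\E zz^T)\leq\off(\Sigma)$.
\item[(ii)] If $F$ is multilinear, of degree at most $k$ and codegree at most $D$, then
$$\E F(z)=F(0)+\frac1{2\ee}\langle\nabla^2F(0),\Sigma\rangle+O(D\off(\Sigma)).$$
\end{itemize}
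\end{lemma}

\begin{proof}
Let $|S|\leq k$. Writing the sines as exponentials gives
$$\E z^S=\ee^{-|S|/2}\,\mathrm i^{-|S|}\,\E_\epsilon\big[\epsilon^S\ee^{-L}\big],\qquad L=\sum_{\{u,v\}\subset S}\epsilon(u)\epsilon(v)\Sigma_{uv},$$
where $\epsilon$ is uniform on $\{-1,1\}^S$. Here $\ee^{-L}=1-L+O(\sum_{\{u,v\}\subset S}\Sigma_{uv}^2)$. The term $1-L$ contributes $1$ to $\E z^S$ if $S=\emptyset$, it contributes $\Sigma_{uv}/\ee$ if $S=\{u,v\}$, and it contributes $0$ otherwise. Multiplying by $\hF(S)$ and summing over $S$ proves (ii).

The same formula gives $\E z(u)z(v)=\ee^{-1}\sinh\Sigma_{uv}$ for $u\neq v$, which implies the last inequality of (i). The identity in (i) follows from Gaussian integration by parts and $\E\cos g(v)=\ee^{-\Sigma_{vv}/2}$. Finally, recall the Gaussian Poincar\'e inequality $\Var\psi(\gamma)\leq\E|\nabla\psi(\gamma)|^2$. The map $\gamma\mapsto z$ is $\|\Sigma\|^{1/2}$-Lipschitz, so $\Var\langle\xi,z\rangle\leq\|\Sigma\|$ for every unit vector $\xi$.
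\end{proof}

An upper bound on $F$ now gives two-sided control of its quadratic part. This is in the spirit of the energy bounds of \cite{RTenergy,BHT}.

\begin{lemma}\label{lem:two}
Let $F$ be multilinear, of degree at most $k$ and codegree at most $D$, and let $K\geq1$.
\begin{itemize}
\item[(i)] If $\|B\|\leq K$, then $|\langle\nabla^2F(0),B\rangle|=O(Ks(F)+D\off(B)/K)$.
\item[(ii)] If $z$ is the rounding of $\Sigma$ and $\|\Sigma\|\leq K$, then $|\E F(z)-F(0)|=O(Ks(F)+D\off(\Sigma))$.
\end{itemize}
\end{lemma}

\begin{proof}
The matrix $A=\nabla^2F(0)$ is symmetric with zero diagonal, so in (i) we may assume that $B$ is symmetric. The matrices $(I\pm B/K)/2$ are positive semidefinite with diagonal entries at most $1$. Applying Lemma \ref{lem:round}(ii) to them, we get
$$s(F)\geq\pm\frac{\langle A,B\rangle}{4\ee K}-O\left(\frac{D\off(B)}{K^2}\right).$$
This proves (i). Part (ii) follows from (i) and Lemma \ref{lem:round}(ii).
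\end{proof}

We also need the simplest case of the iterated noncommutative Khintchine inequality (see \cite{HP}).

\begin{lemma}\label{lem:khin}
Let $U$ be a real tensor of order $\ell+2$, and let $Y=U(\cdot,\cdot,\gamma_1,\dots,\gamma_\ell)$, where the $\gamma_i$ are independent standard Gaussian vectors. Then $\E\|Y\|_4^4\leq3^\ell\max_I\|U^I\|_4^4$, where $I$ ranges over the sets with $1\in I$ and $2\notin I$.
\end{lemma}

\begin{proof}
Condition on $\gamma_1,\dots,\gamma_{\ell-1}$ and write $Y=\sum_i\gamma_\ell(i)B_i$. By Wick's formula, the expectation of $\|Y\|_4^4=\tr(YY^TYY^T)$ is
$$\Big\|\sum_iB_iB_i^T\Big\|_2^2+\sum_{i,j}\|B_iB_j^T\|_2^2+\sum_{i,j}\tr\big((B_iB_j^T)^2\big).$$
The second term equals $\|\sum_iB_i^TB_i\|_2^2$, and the third is at most the second. So the total is at most $\|Y_1\|_4^4+2\|Y_2\|_4^4$, where $Y_1$ and $Y_2$ are formed by placing the $B_i$ in a row and in a column, respectively. These two matrices arise from $U$ by merging its last coordinate with the second or the first one. The lemma follows by induction on $\ell$.
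\end{proof}

\subsection{Proof of Theorem \ref{thm:poly}}

We start with (i). Let $T$ be the symmetric tensor of order $k$ with $T(v_1,\dots,v_k)=\hF(\{v_1,\dots,v_k\})$ if the $v_i$ are distinct, and with all other entries $0$. We may assume that $T\neq0$. Put
$$\ell=k-2,\qquad\Lambda=(k-1)!\,\Delta,\qquad\nu=\|T\|_2^2/\Lambda,\qquad D=\eta_0\sqrt\Delta,\qquad M=s(F)+D\nu.$$
Using only that $D\leq\sqrt\Lambda$, we prove
\begin{equation}\label{eq:goal}
M=\Omega(\sqrt\Lambda\,\nu).
\end{equation}
If $\eta_0$ is small enough, this gives $s(F)=\Omega(\sqrt\Lambda\,\nu)$, which is (i).

Suppose that $2\leq|I|\leq k-2$. In every row and column of $T^I$, the absolute values of the entries add up to at most $\ell!\,D$. Hence
\begin{equation}\label{eq:flat}
\|T^I\|\leq\ell!\,D\qquad\text{if }2\leq|I|\leq k-2.
\end{equation}
The remaining flattenings are described by $R=T^{\{1\}}(T^{\{1\}})^T$. This matrix is positive semidefinite, its diagonal entries are at most $\Lambda$, and its trace is $\Lambda\nu$.

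Let $K$ range over $1,2,4,8,\dots$. Let $P_1$ be the spectral projection of $R$ for the interval $[0,2\Lambda)$, and for $K\geq2$ let $P_K$ be the one for $[K\Lambda,2K\Lambda)$. Define $P_{\leq K}$ and $P_{\geq K}$ as the corresponding sums, and set
$$U_K=(P_{\leq K}\otimes P_K\otimes P_{\geq K}^{\otimes\ell})\,T,\qquad\delta_K=\frac{\|U_K\|_2^2}{\|T\|_2^2}\leq1.$$
The tensor $T$ is the orthogonal sum of the tensors $(P_{K_1}\otimes\dots\otimes P_{K_k})T$. Choosing the positions of the two smallest $K_i$ and using the symmetry of $T$, we get
\begin{equation}\label{eq:sum}
k(k-1)\sum_K\delta_K\geq1.
\end{equation}

Fix $K$ with $\delta_K>0$, and write $U=U_K$ and $\delta=\delta_K$. Let
$$\Sigma=KP_{\geq K}\qquad\text{and}\qquad b=\sqrt K\,P_K.$$
Both $\Sigma$ and $b^2$ have operator norm at most $K$ and diagonal entries at most $1$, and
\begin{equation}\label{eq:off}
\off(\Sigma)\leq K\nu,\qquad\off(b^2)\leq K\nu.
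\end{equation}
For $K\geq2$, this is because $b^2\preceq\Sigma\preceq R/\Lambda$, so both matrices have trace at most $\nu$. For $K=1$, we have $\Sigma=I$ and $b^2=I-P_{\geq2}$, where $\|P_{\geq2}\|_2^2=\tr P_{\geq2}\leq\nu$.

Let $z_1,\dots,z_\ell$ be independent roundings of $\Sigma$, generated by $\gamma_1,\dots,\gamma_\ell$, and let
$$Q=T(\cdot,\cdot,z_1,\dots,z_\ell).$$
Call a random $N\times N$ matrix $a=a(\gamma_1,\dots,\gamma_\ell)$ \emph{admissible} if it always has $\|a\|\leq\sqrt K$ and rows of length at most $1$, and if $\E\|a\|_2^2\leq\nu$. We estimate $\E\langle Q,ab\rangle$ from both sides.

\begin{claim}\label{claim:lower}
Some admissible $a$ satisfies $\E\langle Q,ab\rangle=\Omega(\delta^{3/2}K^{(k-1)/2}\sqrt\Lambda\,\nu)$.
\end{claim}

\begin{proof}
Let $Y=\Lambda^{-1/2}U(\cdot,\cdot,\gamma_1,\dots,\gamma_\ell)$, so that $\E\|Y\|_2^2=\delta\nu$ and $Yb=\sqrt K\,Y$. By Lemma \ref{lem:round}(i), we have $\E z_i\gamma_i^T=\sqrt{K/\ee}\,P_{\geq K}$. Since $\langle T,U\rangle=\|U\|_2^2=\delta\Lambda\nu$, it follows that
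\begin{equation}\label{eq:gain}
\E\langle Q,Yb\rangle=\ee^{-\ell/2}\,\delta\,K^{(k-1)/2}\sqrt\Lambda\,\nu.
\end{equation}
The same lemma gives $\|\E z_iz_i^T\|\leq K$, and so $\E\|Q\|_2^2\leq K^\ell\Lambda\nu$.

Next, we bound two fourth moments of $Y$. Let $1\in I$ and $2\notin I$. If $I=\{1\}$ or $I=[k]\setminus\{2\}$, then $\|U^I\|^2\leq\|P_{\leq K}RP_{\leq K}\|\leq2K\Lambda$. Otherwise, $\|U^I\|^2\leq\|T^I\|^2=O(\Lambda)$ by (\ref{eq:flat}). As $\|U^I\|_4^4\leq\|U^I\|^2\|U\|_2^2$, Lemma \ref{lem:khin} yields
$$\E\|Y\|_4^4=O(K\delta\nu).$$
Let $Y_u$ be row $u$ of $Y$, and let $U_{(u)}$ be the slice of $U$ with first coordinate $u$. We have $\|U_{(u)}\|_2^2\leq(P_{\leq K}RP_{\leq K})_{uu}\leq R_{uu}\leq\Lambda$. Applying Lemma \ref{lem:khin} to each row, we obtain
$$\sum_u\E|Y_u|^4\leq3^\ell\Lambda^{-2}\sum_u\|U_{(u)}\|_2^4\leq3^\ell\delta\nu.$$

Let $\rho\in(0,1]$. Form $Y'$ from $Y$ by replacing the singular values larger than $\sqrt K/\rho$ with $0$. This multiplies $Y$ on the right by an orthogonal projection, so no row becomes longer. Form $Y''$ from $Y'$ by replacing the rows longer than $1/\rho$ with $0$. Then $a=\rho Y''$ is admissible. Moreover,
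$$\|Y-Y'\|_2^2\leq\frac{\rho^2}K\|Y\|_4^4\qquad\text{and}\qquad\|Y'-Y''\|_2^2\leq\rho^2\sum_u|Y_u|^4,$$
so $\E\|Y-Y''\|_2^2=O(\rho^2\delta\nu)$. By (\ref{eq:gain}) and the Cauchy--Schwarz inequality,
$$\E\langle Q,ab\rangle\geq\rho\big(\ee^{-\ell/2}\delta-O(\rho\sqrt\delta)\big)K^{(k-1)/2}\sqrt\Lambda\,\nu.$$
It remains to choose $\rho$ as a small constant multiple of $\sqrt\delta$.
\end{proof}

\begin{claim}\label{claim:upper}
For every admissible $a$ and every $t\in(0,1]$,
$$\E\langle Q,ab\rangle\leq O\big(K^{\ell/2}M/t+tK^{(k-1)/2}\sqrt\Lambda\,\nu\big).$$
\end{claim}

\begin{proof}
Let $\epsilon_1,\dots,\epsilon_\ell$ be uniform random signs, independent of each other and of the $\gamma_i$. Put
$$w=\frac1{2\ell}\sum_{i=1}^\ell\epsilon_iz_i\in[-1/2,1/2]^N\qquad\text{and}\qquad F_w(x)=F(w+x/2).$$
Then $F_w$ has codegree at most $D$, and $\nabla^2F_w(0)=\frac14\nabla^2F(w)$.

The vector $w$ has the same distribution as $\frac1{2\ell}\sum_iz_i$, and $(z_1,\dots,z_\ell)$ is the rounding of the block diagonal matrix with $\ell$ blocks $\Sigma$. Apply Lemma \ref{lem:two}(ii) to the polynomial $F(\frac1{2\ell}(x_1+\dots+x_\ell))$ in $\ell N$ variables. By (\ref{eq:off}), we get $\E F(w)\geq F(0)-O(KM)$. Therefore,
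\begin{equation}\label{eq:sFw}
\E s(F_w)\leq\max F-\E F(w)=O(KM).
\end{equation}

\medskip\noindent\emph{Case 1: $k\geq6$.} The entries of $\nabla^2F(w)$ are polynomials of degree at most $\ell$ in $w$, and the part of degree $\ell$ is $\frac1{\ell!}T(\cdot,\cdot,w,\dots,w)$. Averaging over the signs only, we thus have
$$Q=(2\ell)^\ell\,\E_\epsilon\big[\epsilon_1\cdots\epsilon_\ell\,\nabla^2F(w)\big].$$
Since $\|ab\|\leq K$ and $\off(ab)\leq K\|a\|_2^2$, Lemma \ref{lem:two}(i) applied to $F_w$ gives
$$|\langle\nabla^2F(w),ab\rangle|=O(Ks(F_w)+D\|a\|_2^2).$$
By (\ref{eq:sFw}), it follows that $\E\langle Q,ab\rangle=O(K^2M)$. This suffices, as $\ell\geq4$.

\medskip\noindent\emph{Case 2: $k=4$.} As $F$ is even, $\nabla^2F(w)=A+\frac12V$, where $A=\nabla^2F(0)$ and $V=T(\cdot,\cdot,w,w)$. Let $h=(b+t\epsilon_1\epsilon_2a)/2$ and $\Sigma'=hh^T$. Then $\|\Sigma'\|\leq K$, the diagonal entries of $\Sigma'$ are at most $1$, and
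$$4\Sigma'=b^2+t\epsilon_1\epsilon_2\big(ab+(ab)^T\big)+t^2aa^T.$$
Both $\|ab\|_2^2$ and $\|aa^T\|_2^2$ are at most $K\|a\|_2^2$, so $\E\off(\Sigma')=O(K\nu)$ by (\ref{eq:off}).

For each outcome of the $\gamma_i$ and $\epsilon_i$, Lemma \ref{lem:round}(ii) applied to $F_w$ and $\Sigma'$ shows that
$$\langle\nabla^2F(w),\Sigma'\rangle\leq O(s(F_w)+D\off(\Sigma')).$$
The right-hand side has expectation $O(KM)$ by (\ref{eq:sFw}). Also, $\E|\langle A,\Sigma'\rangle|=O(KM)$ by Lemma \ref{lem:two}(i). Hence $\E\langle V,\Sigma'\rangle\leq O(KM)$. Using $\E_\epsilon[\epsilon_1\epsilon_2V]=Q/8$, we can rewrite this as
\begin{equation}\label{eq:three}
\langle\E V,b^2\rangle+\frac t4\,\E\langle Q,ab\rangle+t^2\,\E\langle V,aa^T\rangle\leq O(KM).
\end{equation}

It remains to bound the first and third terms. The matrix $\E V$ is the image of $\E ww^T=\frac18\E z_1z_1^T$ under $T^{\{1,2\}}$, and only the off-diagonal entries of $\E ww^T$ contribute. So Lemma \ref{lem:round}(i), (\ref{eq:flat}) and (\ref{eq:off}) give $\|\E V\|_2\leq2D\sqrt{K\nu}$. As $V$ has zero diagonal, we conclude that $|\langle\E V,b^2\rangle|\leq2DK\nu=O(KM)$.

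Write $V_{uv}=w^TB_{uv}w$, where $B_{uv}$ is the matrix $T(u,v,\cdot,\cdot)$. The vector $w$ is distributed as a $\sqrt K$-Lipschitz function of a standard Gaussian vector, and $\|\E ww^T\|\leq K$. By the Poincar\'e inequality,
$$\Var V_{uv}\leq4K\,\E|B_{uv}w|^2\leq4K^2\|B_{uv}\|_2^2.$$
Therefore $\E\|V\|_2^2\leq4D^2K\nu+4K^2\Lambda\nu=O(K^2\Lambda\nu)$. Since $\E\|aa^T\|_2^2\leq K\nu$, we get $|\E\langle V,aa^T\rangle|=O(K^{3/2}\sqrt\Lambda\,\nu)$. Substituting both bounds into (\ref{eq:three}) proves the claim.
\end{proof}

Compare the two claims, with $t$ a small constant multiple of $\delta_K^{3/2}$. This gives $\delta_K^3\sqrt K\sqrt\Lambda\,\nu=O(M)$, that is,
$$\delta_K=O\bigg(K^{-1/6}\Big(\frac M{\sqrt\Lambda\,\nu}\Big)^{1/3}\bigg).$$
The sum of $K^{-1/6}$ over the powers of $2$ converges, so (\ref{eq:sum}) implies (\ref{eq:goal}). This proves (i).

\medskip
We deduce (ii) by rescaling the variables. For $y\in(-\infty,0]^N$, let
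$$W(y)=\sum_{|S|=k}\hF(S)^2\exp\Big(\sum_{v\in S}y(v)\Big).$$
The function $W(y)-\Delta\sum_vy(v)$ tends to infinity with $|y|$, so it has a minimum on this domain. At a minimizer $y$, we have $\partial_vW(y)\leq\Delta$ for every $v$, with equality on the set $J=\{v:y(v)<0\}$. Hence the polynomial obtained from $F$ by multiplying each variable $x(v)$ by $\ee^{y(v)/2}$ satisfies the conditions of (i), and so $s(F)\geq cW(y)/\sqrt\Delta$. On the other hand, $\Delta|J|\leq\sum_v\partial_vW(y)=kW(y)$. Since the coefficients are integers,
$$\sum_{|S|=k}|\hF(S)|\leq\Delta|J|+\sum_{|S|=k,\ S\cap J=\emptyset}\hF(S)^2\leq(k+1)W(y).$$
Thus (ii) holds after dividing $c$ by $k+1$. \qed

\section{Bisection width}

From now on, implied constants depend only on $r$. We write $\deg(S)$ for the number of edges containing $S$. The polynomial $f$ of (\ref{eq:f}) satisfies $f(0)=e(H)$, and $\widehat f(S)=\deg(S)$ whenever $|S|$ is even. The treatment of pairs of large degree below follows an idea of Conlon, Fox, Kwan and Sudakov \cite{CFKS}.

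\begin{proof}[Proof of Theorem \ref{thm:maxdeg}]
Let $k=2\lfloor r/2\rfloor$, let $\eta_0$ be given by Theorem \ref{thm:poly}, and put $\eta=2^{-r-2}\eta_0$. We take $\varepsilon$ small in terms of $r$, so in particular $n$ is large. As $m/n\leq\sqrt\varepsilon\,m/\sqrt\Delta$, it is enough to find a bisection $x$ with
\begin{equation}\label{eq:target}
f(x)\geq m+\Omega(m/\sqrt\Delta)-O(m/n).
\end{equation}
The three vertices of smallest degree meet only $O(m/n)$ edges. After deleting at most three vertices and doubling $\varepsilon$, we may therefore assume that $4\mid n$.

Call a pair $\{u,v\}$ \emph{heavy} if $\deg(\{u,v\})>\eta\sqrt\Delta$, and let $\mathcal M$ be a maximal family of disjoint heavy pairs.

\medskip\noindent\emph{Case 1: $|\mathcal M|\geq m/(10\Delta)$.} Extend $\mathcal M$ to a partition of $V(H)$ into $n/2$ pairs, which we call blocks. Match the blocks uniformly at random, and give matched blocks opposite signs, independently at random. This defines a bisection $x$ that is constant on each block. Let $|S|\leq r$. If $S$ is a union of blocks, then $x^S=1$. Otherwise $\E x^S=O(1/n)$, because given the matching, $x^S$ has mean zero unless two blocks meeting $S$ are matched. Hence
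$$\E f(x)\geq m+\sum_{S\in\mathcal M}\deg(S)-O(m/n)\geq m+\frac{\eta m}{10\sqrt\Delta}-O(m/n),$$
which gives (\ref{eq:target}).

\medskip\noindent\emph{Case 2: $|\mathcal M|<m/(10\Delta)$.} Let $Z$ be the set of vertices covered by $\mathcal M$. Every heavy pair meets $Z$. As $|Z|<m/(5\Delta)\leq n/(5r)$, at least $m/2$ edges avoid $Z$. In each such edge $e$, fix a subset $S_e$ of size $k$.

Let $\pi$ be a uniformly random perfect matching of $V(H)$, viewed as an involution. Say that a $k$-set $S$ disjoint from $Z$ is \emph{isolated} if $\pi(S)$ is disjoint from $S\cup Z$, and none of the sets $(S\setminus S')\cup\pi(S')$ with $\emptyset\neq S'\subset S$ is contained in an edge.

We show that every $k$-set $S$ disjoint from $Z$ is isolated with probability at least $1/2$. The set $\pi(S)$ meets $Z$ with probability at most $k|Z|/(n-1)\leq1/4$, and it meets $S$ with probability $O(1/n)$. Condition on $\pi(S)\cap S=\emptyset$, and let $S'\subset S$ have size $j\geq1$. Then $\pi(S')$ is a uniformly random $j$-subset of $V(H)\setminus S$. So $(S\setminus S')\cup\pi(S')$ lies in an edge with probability $O(\deg(S\setminus S')/n^j)$. Here,
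$$\deg(S\setminus S')\leq\begin{cases}\sqrt\Delta&\text{if }j\leq k-2,\\ \Delta&\text{if }j=k-1,\\ \Delta n&\text{if }j=k.\end{cases}$$
As $k\geq4$, each of these probabilities is $O(\sqrt\Delta/n+\Delta/n^3)=O(\sqrt\varepsilon)$. A union bound over $S'$ proves the assertion.

Let $\xi$ be the number of edges $e$ avoiding $Z$ for which $S_e$ is isolated. Since $\E\xi\geq m/4$ and $\xi\leq m$, we have $\xi\geq m/8$ with probability at least $1/8$. The number $\zeta$ of edges containing a pair of $\pi$ has expectation $O(m/n)$. By Markov's inequality, we can fix $\pi$ such that $\xi\geq m/8$ and $\zeta=O(m/n)$.

For each pair $\{u,\pi(u)\}$, introduce one variable $y_i$ and substitute $x(u)=y_i$ and $x(\pi(u))=-y_i$. Every $y\in\{-1,1\}^{n/2}$ then describes a bisection. Using $y_i^2=1$, the polynomial $f$ becomes a multilinear polynomial $G(y)$. Up to sign, each $x^S$ turns into the product of the variables of the pairs that meet $S$ in exactly one vertex. Thus $G$ is even, has degree at most $k$ and integer coefficients, and $G(0)\geq m-2^r\zeta$.

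Let $F$ be obtained from $G$ by setting to $0$ the variables of the pairs that meet $Z$. Each edge contributes at most $2^r$ monomials, and these involve only pairs that meet the edge. Therefore, $F$ has codegree at most $2^r\cdot4\eta\sqrt\Delta=\eta_0\sqrt\Delta$, and $\sum_{I\ni i}|\hF(I)|\leq2^{r+1}\Delta$ for every $i$.

If $S$ is isolated, then $x^S$ turns into a monomial of degree $k$ that survives in $F$, and no other term of $f$ turns into the same monomial. Its coefficient is $\pm\deg(S)$. Hence $\sum_{|I|=k}|\hF(I)|\geq\xi\geq m/8$. Applying Theorem \ref{thm:poly}(ii) with $2^{r+1}\Delta$ in place of $\Delta$, we get
$$\max G\geq\max F\geq G(0)+\Omega(m/\sqrt\Delta).$$
This gives (\ref{eq:target}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $r\geq4$, apply Theorem \ref{thm:maxdeg} with $\Delta=d$. Now let $r\in\{2,3\}$. Let $A$ be the matrix with zero diagonal and $A_{uv}=\deg(\{u,v\})$ for $u\neq v$. Its row sums are $\kappa=(r-1)d$, and $f(x)=e(H)+\frac12x^TAx$. We need a bisection $y$ with $y^TAy=\Omega(\sqrt d\,n)$.

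We use essentially the vectors of \cite{RST,RT}. Let $B$ be the $0/1$ matrix with the same support as $A$, let $\alpha=1/32$, and put $g=(I+\alpha B/\sqrt d)\gamma$ for a standard Gaussian vector $\gamma$. The coordinates of $g$ have variances in $[1,2]$. Their correlations $\rho_{uv}$ are nonnegative, and $\rho_{uv}\geq\alpha/\sqrt d$ if $A_{uv}>0$. Let $x$ be the vector of signs of $g$. Then $\E x(u)x(v)=\frac2\pi\arcsin\rho_{uv}\in[\rho_{uv}/2,\rho_{uv}]$, so
$$\E x^TAx\geq\frac{\alpha\kappa n}{2\sqrt d}\qquad\text{and}\qquad\E\langle x,\one\rangle^2\leq\E\langle g,\one\rangle^2\leq n(2+8\alpha^2d).$$
Let $x'$ be the projection of $x$ onto $\one^\perp$. Then $x'^TAx'=x^TAx-\frac\kappa n\langle x,\one\rangle^2$. As $d\leq n/\sqrt d$, some outcome satisfies
$$x'^TAx'\geq\kappa\Big(\frac n{128\sqrt d}-2\Big).$$

Changing the sign of $x$ if necessary, we may assume that $X=\{v:x(v)=1\}$ has at least $n/2$ elements. Let $y$ be $1$ on a uniformly random $\lceil n/2\rceil$-subset of $X$, and $-1$ elsewhere. Then $\E y$ is the sum of $\theta x'$ and a multiple of $\one$, where $\theta=\lceil n/2\rceil/|X|\geq1/2$. Distinct coordinates of $y$ in $X$ have covariance at least $-1/(|X|-1)$, and the other coordinates are constant. Consequently,
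$$\E y^TAy\geq(\E y)^TA(\E y)-2\kappa\geq\theta^2x'^TAx'-2\kappa=\Omega(\sqrt d\,n),$$
since $n$ is large when $\varepsilon$ is small.
\end{proof}

\section{Positive discrepancy}

We use the elementary inequality
\begin{equation}\label{eq:binom}
\binom{\lfloor n/2\rfloor}r+\binom{\lceil n/2\rceil}r\leq2^{1-r}\Big(1-\frac1n\Big)\binom nr\qquad(n\geq r\geq2).
\end{equation}
To check it, note that the left-hand side divided by $\binom nr$ equals $\prod_{i=1}^{r-1}\frac{h-i}{n-i}$ if $n=2h$, and $\prod_{i=0}^{r-2}\frac{h-i}{n-i}$ if $n=2h+1$. We handle the vertices of large degree as in \cite[Section 5]{RT}.

\begin{proof}[Proof of Theorem \ref{thm:disc}]
Let $m=dn/r$ and $C=r2^{r+1}$. Let $X$ be the set of vertices of degree more than $Cd$, and let $m_X$ be the number of edges meeting $X$. Then $m_X\geq2^{r+1}d|X|$. Let $U$ consist of $X$ and of each other vertex independently with probability $1/2$. We have $\E e(U)\geq2^{-r}(m+m_X)$, while a uniformly random $r$-set lies in $U$ with probability at most $2^{-r}+r|X|/n$. Thus
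$$\disc^+(H)\geq\E\disc(U)\geq2^{-r}m_X-d|X|\geq2^{-r-1}m_X.$$
So we may assume that $m_X\leq c'\sqrt d\,n$ for a small constant $c'=c'(r)>0$, and in particular that $m_X\leq m/2$.

Delete the edges meeting $X$, and apply Theorem \ref{thm:maxdeg} with $\Delta=Cd$. We obtain a bisection $U_1\cup U_2$ with
$$e(U_1)+e(U_2)\geq2^{1-r}(m-m_X)+\Omega(\sqrt d\,n)\geq2^{1-r}m+\Omega(\sqrt d\,n),$$
provided $c'$ is small enough. By (\ref{eq:binom}), $\disc(U_1)+\disc(U_2)=\Omega(\sqrt d\,n)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:eig}]
Let $U$ attain $\disc^+(H)$. Comparing sampling with and without replacement gives $(|U|/n)^r\leq\binom{|U|}r/\binom nr+\binom r2/n$. Hence the indicator vector $\one_U$ satisfies
$$\sigma_H(\one_U)\geq r\disc^+(H)-\binom r2d=\Omega(\sqrt d\,n),$$
by Theorem \ref{thm:disc} and $d\leq\sqrt\varepsilon\cdot\sqrt d\,n$. Now take $x=|U|^{-1/p}\one_U$ and use $|U|\leq n$.
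\end{proof}

\section{Maximum cut}

The reduction to small degrees and codegrees in the next proof follows \cite{CFKS,JP}.

\begin{proof}[Proof of Theorem \ref{thm:maxcut}]
The \emph{surplus} of a bipartition is the number of cut edges minus $(1-2^{1-r})m$. Given a family of disjoint pairs, separate the two vertices of each pair at random, and place the other vertices independently. The expected surplus is $2^{1-r}$ times the number of edges containing one of the pairs.

Let $k$ and $\eta$ be as in the proof of Theorem \ref{thm:maxdeg}, and put $\Delta=m^{2/3}$. Take a maximal family of disjoint pairs of degree more than $\eta\sqrt\Delta$. If it has at least $m^{1/3}$ members, we are done by the previous paragraph. Otherwise, let $Z$ consist of the vertices of these pairs and of the vertices of degree more than $\Delta$. Then $|Z|\leq(r+2)m^{1/3}$.

Suppose that at least $2^{-r-1}m$ edges have two or more vertices in $Z$. A uniformly random maximum matching of $Z$ contains any given pair in $Z$ with probability at least $1/|Z|$. So the first paragraph gives surplus $\Omega(m/|Z|)=\Omega(m^{2/3})$.

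Suppose next that at least $2^{-r-1}m$ edges avoid $Z$. Let $F$ be obtained from $-f$ by setting the variables in $Z$ to $0$. Then $F$ satisfies the conditions of Theorem \ref{thm:poly}(ii) with $2^r\Delta$ in place of $\Delta$, and $\sum_{|S|=k}|\hF(S)|\geq2^{-r-1}m$. Hence $f(x)\leq m-\Omega(m^{2/3})$ for some $x\in\{-1,1\}^{V(H)}$, as required.

In the remaining case, at least $(1-2^{-r})m$ edges have exactly one vertex in $Z$. The bipartition into $Z$ and its complement then has surplus at least $2^{-r}m$.
\end{proof}

\section*{Appendix: Proof of Proposition \ref{prop:sharp}}

\begin{proof}[Proof of (i)]
Choose $m=dn/r$ distinct $r$-sets uniformly at random. Each degree is hypergeometric with mean $d$ and variance at most $d$. So with probability at least $1/2$, we have $\sum_v|\deg(v)-d|\leq2\sqrt d\,n$. For a fixed bisection, the number of uncut edges is hypergeometric, with mean at most $2^{1-r}(m-d/r)$ by (\ref{eq:binom}). By Hoeffding's inequality \cite{Hoeffding}, it exceeds its mean by $\sqrt{mn}$ with probability at most $\ee^{-2n}$. As $2^n\ee^{-2n}<1/2$, some outcome satisfies the degree bound and has bisection width at least
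$$(1-2^{1-r})m+\frac d{r2^{r-1}}-\sqrt d\,n.$$

If this hypergraph is not regular, take $u,v$ with $\deg(u)>d>\deg(v)$. There is an edge $e$ containing $u$ but not $v$ such that $(e\setminus\{u\})\cup\{v\}$ is not an edge. Replace $e$ with this set. This lowers $\sum_v|\deg(v)-d|$ by $2$, and changes the bisection width by at most $1$. After at most $\sqrt d\,n$ steps, the hypergraph is $d$-regular.
\end{proof}

\begin{proof}[Proof of (ii)]
Denniston \cite{Denniston} proved that if $2\leq s<q$ are powers of $2$, then the projective plane over $\mathbb F_q$ has a set $\mathcal A$ of $(s-1)q+s$ points that meets every line in $0$ or $s$ points. Let $q$ be a power of $4$, and let $\Gamma\subset\mathbb F_q^3$ be the set of nonzero vectors representing points of $\mathcal A$. The Cayley graph $G$ of $\mathbb F_q^3$ with connection set $\Gamma$ has $n=q^3$ vertices and degree $d=(q-1)|\mathcal A|\in[(s-1)q^2,sq^2]$. The eigenvalue of $G$ at a nontrivial character is $q|\mathcal A\cap L|-|\mathcal A|\leq q-s$, where $L$ is the line corresponding to the character.

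If $r=2$, let $H=G$. If $r=3$, let $H$ consist of the triples contained in a set of the form $u+\mathbb F_4v$, with $u\in\mathbb F_q^3$ and $v\in\Gamma$. Then each edge of $G$ lies in exactly two triples, and no other pair lies in any. In both cases, $H$ is $d$-regular and $f(x)=e(H)+\frac{r-1}2x^TA_Gx$, where $A_G$ is the adjacency matrix of $G$. As $n$ is even, every bisection $x$ is orthogonal to $\one$, so $x^TA_Gx\leq qn$. Therefore,
$$\bw(H)\geq(1-2^{1-r})e(H)-\frac{qn}4\geq(1-2^{1-r})e(H)-\frac{\sqrt d\,n}{4\sqrt{s-1}}.$$
Choose $s$ large in terms of $c$, and take $C=s$.
\end{proof}

\end{document}
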